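\documentclass[aps,onecolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact transition point and dwell times of the photon-blockade breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single strongly coupled atom blocks the transmission of a cavity until the drive is strong enough to break the blockade. Experiments and simulations at finite coupling identify the breakdown as a first-order dissipative phase transition. Here we treat its thermodynamic limit $g/\kappa\to\infty$ rigorously, for the Jaynes--Cummings model with cavity loss and a detuned drive. For every detuning $\Delta\neq0$ the transition lies at the drive amplitude $\eta=g/2$, the upper edge of the bistable domain. There the photon number jumps by $g^2\Delta^2/(\kappa^2+\Delta^2)^2$ to leading order. Inside the bistable domain, a bright state of $n$ photons decays exponentially with mean time $8n/\kappa$, and its steady-state weight is $\exp[-(1+o(1))\ln^2(g/\kappa)/\ln\frac{g+2\eta}{g-2\eta}]$. The stability of the blockade thus follows neither a power law nor an activation law. It is set by a cascade of jumps between the two dressed-state ladders, which gives the photon number a log-normal tail.
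\end{abstract}
\maketitle

The Jaynes--Cummings (JC) model \cite{JC} describes a two-level atom coupled with strength $g$ to one cavity mode. Its dressed states form two ladders, shifted from the harmonic spectrum by $\pm g\sqrt n$. The lowest rungs are so anharmonic that a drive near the bare frequency cannot climb them, which is the photon blockade \cite{Imamoglu,Birnbaum}. The high rungs are almost equidistant and can hold a bright, nearly coherent field.

For resonant driving the blockade breaks continuously at $\eta=g/2$ \cite{AC,AGC,Curtis}. For detuned driving a dim and a bright state coexist \cite{Dombi,Carmichael}. Carmichael interpreted this as a first-order phase transition whose thermodynamic limit is $g/\kappa\to\infty$ \cite{Carmichael}. Fink \emph{et al.} observed the bimodal phase-space distribution with one to three transmons and found that the dwell times grow with the size of the system \cite{Fink}.

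Later work approached the limit by finite-size scaling. Vukics \emph{et al.} \cite{Vukics} simulated the two-level model and fitted the dwell time at equal weights by $(g/\kappa)^{2.2}$. They attributed the decay of the bright state to one ladder-switching jump, with rate of order $\kappa/n$, and its creation to photon-number increasing jumps. They also noticed that the weights drift with $g$ at fixed $\eta/g$. Sett \emph{et al.} measured an exponent $5.4$ with a multilevel transmon \cite{Sett}. The bistable domain was mapped in Ref.~\cite{Kurko}, and the bright-state lifetime was recently estimated from simulated photodetection records \cite{Mavro}. On the analytical side, Curtis \emph{et al.} \cite{Curtis} solved a rate equation for resonant driving, neglecting the jumps between ladders. For nonlinear oscillators without an atom, quantum activation gives lifetimes exponential in the photon scale \cite{MD}, and nonlocal steps between quasienergy levels can matter \cite{ZD}. To our knowledge, none of this work determines where the first-order transition lies in the limit, or how stable the dim state becomes.

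We answer both questions for the model of Refs.~\cite{Carmichael,Vukics}. It is the model of Ref.~\cite{Fink} with the drive detuned and with the third level and the atomic damping removed:
\begin{align}
H&=-\Delta(a^\dagger a+\sigma^\dagger\sigma)+g(a^\dagger\sigma+\sigma^\dagger a)+\eta(a+a^\dagger),\\
\dot\rho&=-i[H,\rho]+\kappa(2a\rho a^\dagger-a^\dagger a\rho-\rho a^\dagger a).\label{eq:me}
\end{align}
We set $\kappa=1$ and define
\[
N=a^\dagger a,\qquad \Omega=\frac{g^2}{4},\qquad \eps=\frac{2\eta}{g},\qquad R=\Big(\frac{1+\eps}{1-\eps}\Big)^2 .
\]
The limit is $\Omega\to\infty$ at fixed $\eps>0$ and $\Delta\ne0$. Complex conjugation combined with $a\to-a$ reverses $\Delta$, so we take $\Delta>0$. Positive constants $c,C$ never depend on $\Omega$ and may change from line to line.

To look at fields of about $n$ photons, write the amplitude as $\alpha=\sqrt n\,z$ with $z=re^{i\varphi}$, and put $h=1/n$ and $\omega=\sqrt{\Omega/n}$. The ladder $s=\pm1$ has the atomic projector and scaled quasienergy
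\begin{equation}
P_s=\tfrac12\big[1+s(e^{i\varphi}\sigma^\dagger+e^{-i\varphi}\sigma)\big],\qquad
e_s=r(s+\eps\cos\varphi)-\frac{\Delta r^2}{2\omega}.
\end{equation}
Its classical motion in the punctured plane $z\neq0$ is
\begin{equation}
\dot z=v_s(z)=-(1-i\Delta)z-i\omega(\eps+se^{i\varphi}),\qquad
\dot e_s=-r\partial_re_s=-e_s+\frac{\Delta r^2}{2\omega}.\label{eq:flow}
\end{equation}
At the macroscopic scale, $n=\Omega$ and $\omega=1$, there is an equilibrium $z_s$ of radius
\begin{equation}
r_s=\frac{s\Delta+\sqrt{(1+\Delta^2)\eps^2-s^2}}{1+\Delta^2}\label{eq:rs}
\end{equation}
whenever the square root and $r_s$ are positive. It is stable, since its Jacobian has trace $-2$ and determinant equal to the square root divided by $r_s$. The bright state $z_+$ exists for $\eps>\eps_0=(1+\Delta^2)^{-1/2}$, and the bistable domain is $\eps_0<\eps<1$. For $\eps>1$, $z_s$ is the only equilibrium of $v_s$, for both signs of $s$.

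The following picture motivates the results but is not used to prove them. A photon loss changes the ladder at the rate $2(\sqrt n-\sqrt{n-1})^2/4\simeq1/8n$. For $\eps<1$ and $n\ll\Omega$, the field circles rapidly on the ellipse on which
\begin{equation}
\nu_s=|\alpha|^2(1+s\eps\cos\varphi)^2
\end{equation}
is constant. The two ladders have their ellipses elongated in opposite directions. At the far apex, $s\cos\varphi=-1$, one has $\nu_{-s}=R\nu_s$. A single switch there multiplies the photon number of the orbit by $R$, with probability of order $1/n$. Climbing to $n$ photons therefore costs $\prod_kR^{-k}\approx\exp[-\ln^2n/(2\ln R)]$. The way down from the bright state takes only one switch, so the dim state should dominate as long as it exists.

We state the results for the Husimi function $Q(\alpha)=\langle\alpha|\rho|\alpha\rangle/\pi$, a positive $2\times2$ matrix whose trace is the measured distribution. ``Weight'' means the integral of $\tr\,Q$. Let $T(n)$ be the steady-state weight of $|\alpha|^2\geq n$. Let $U$ be a fixed closed disk centered at $z_+$ that does not contain $0$, in the variable $z=\alpha/\sqrt\Omega$. Its steady-state weight is the filling factor $\mathcal F$. The statements hold for any steady state, so uniqueness is not needed.

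\begin{theorem}[Transition]
(a) If $\eps<1$, then $\av{N}\leq\Omega^{o(1)}$.

(b) If $\eps>1$, every limit point of the distribution of $z=\alpha/\sqrt\Omega$ is $p_+\delta_{z_+}+p_-\delta_{z_-}$ with $p_+/r_+^2\geq p_-/r_-^2$. Equality holds unless the orbit of $v_-$ that starts at $z_+$ runs exactly into the origin.
\end{theorem}

As $\eps\downarrow1$ we have $r_-\to0$, and hence $p_+\to1$. The order parameter $\av N/\Omega$ therefore jumps at $\eps=1$ from $0$ to $4\Delta^2/(1+\Delta^2)^2$.

\begin{theorem}[Stability of the blockade]
(a) If $\eps<1$ and $0<\beta<1$, then
\[
\ln T(\Omega^\beta)=-(\beta^2+o(1))\,\frac{\ln^2\Omega}{2\ln R}.
\]
(b) If $\eps_0<\eps<1$, then $\ln\mathcal F=-(1+o(1))\ln^2\Omega/(2\ln R)$.
\end{theorem}

\begin{theorem}[Decay of the bright state]
Let $\eps_0<\eps<1$. Start from the coherent state of amplitude $\sqrt\Omega z_+$, with the atom in $P_+(z_+)$. Then the survival probability $S(t)=\int_U\tr(P_+Q_t)$ satisfies $S(\Omega\tau)\to e^{-\tau/8r_+^2}$ for every $\tau\geq0$.
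\end{theorem}

All proofs start from an exact equation for $Q$. For a matrix function $A$, let $\Op(A)=\int A(\alpha)\otimes|\alpha\rangle\langle\alpha|\,d^2\alpha/\pi$ and $\av A=\tr[\rho\,\Op(A)]=\int\tr(AQ)$. Note that $A\geq0$ pointwise implies $\av A\geq0$. The rules $a\Op(A)=\Op(\alpha A)$ and $\Op(A)a=\Op(\alpha A-\partial_{\bar\alpha}A)$, with their adjoints, turn Eq.~(\ref{eq:me}) into $d\av A/dt=\av{GA}$. Here
\begin{gather}
GA=\frac{2i\omega}{h}(\sH\star A-A\star\sH)-r\partial_rA+\frac h2\nabla^2A,\label{eq:G}\\
\sH=z\sigma^\dagger+\bar z\sigma+\eps\,\mathrm{Re}\,z-\frac{\Delta}{2\omega}(r^2+h\sigma^\dagger\sigma),\qquad
A\star B=\sum_{k\geq0}\frac{(-h)^k}{k!}\,\bar\partial^kA\,\partial^kB,\nonumber
\end{gather}
with $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$. The sums in Eq.~(\ref{eq:G}) terminate. The leading part $\sH_0$ of $\sH$ equals $e_+P_++e_-P_-$.

The function $f=e^{|\alpha|^2/2}$ obeys
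\[
Gf\leq f\big[1-|\alpha|^2/2+g(1+\eps)|\alpha|/2\big]\leq e^{C\Omega}-f .
\]
Applying this to bounded concave increasing functions of $f$, and removing the truncation, gives $\av f\leq e^{C\Omega}$ in any steady state. The same holds at all times for the initial state of Theorem 3. Thus all moments of $N$ are finite, and at the macroscopic scale the weight outside a fixed radius $r_{\max}$ is at most $e^{-c\Omega}$. We cut off test functions beyond $r_{\max}$ without further comment. Conservation of the trace and existence of a steady state follow from the usual Lyapunov criteria \cite{Fagnola}.

To separate the ladders we use the standard construction of almost invariant subspaces \cite{Adiabatic}.

\begin{lemma}
For each smooth real $\Phi$ there are formal series $\Phi_s(\sH)=\Phi(e_s)P_s+O(h)$ on $z\neq0$, with coefficients linear in the derivatives $\Phi^{(j)}(e_s)$. They $\star$-commute with $\sH$ and satisfy $\Phi_s(\sH)\star\Psi_{s'}(\sH)=\delta_{ss'}(\Phi\Psi)_s(\sH)$. The series $\Pi_\pm$ obtained for $\Phi=1$ add up to $1$. For scalar $f$ put $f^{(s)}=\Pi_s\star f\star\Pi_s$. Then
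\begin{align}
Gf^{(s)}&=(v_s\cdot\nabla f)P_s+O(\omega h),\label{eq:drift}\\
[G\Pi_s]_{\rm diag}&=-\frac{h}{8r^2}(P_s-P_{-s})+O(h^2),\label{eq:rate}
\end{align}
where the diagonal is taken with respect to $P_\pm$.
\end{lemma}

\begin{proof}
The formal $\star$-inverse of $\zeta-\sH$ has coefficients rational in $\zeta$, with poles only at $e_\pm(z)$. Multiply it by the Taylor series of $\Phi$ at $e_s$ and take the residue there. For polynomial $\Phi$ this is a contour integral, and the algebraic claims follow from the resolvent identity. At each order they involve finitely many derivatives of $\Phi$ at one point, so they extend to smooth $\Phi$.

Since $\Pi_s$ commutes with $\sH$, the first term of Eq.~(\ref{eq:G}) acts on $f$ alone. Using $P_s(\partial\sH_0)P_s=(\partial e_s)P_s$, it gives $-2i\omega(\bar\partial e_s\,\partial f-\partial e_s\,\bar\partial f)P_s$ at leading order. As $\partial_rP_s=0$, this proves Eq.~(\ref{eq:drift}).

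We have $\bar\partial P_s\,\partial P_s=1/16r^2$. Hence $\Pi_s\star\Pi_s=\Pi_s$ fixes the diagonal part of the order-$h$ coefficient of $\Pi_s$ to be $(P_s-P_{-s})/16r^2$. Together with $\nabla^2P_s=-(P_s-P_{-s})/2r^2$, this proves Eq.~(\ref{eq:rate}).
\end{proof}

We use the lemma on fixed annuli in $z$, at scales $\Omega^\gamma\leq n\leq\Omega$ with a fixed small $\gamma>0$. Then $1\leq\omega\leq h^{-1/2\gamma}$. After truncating the series at a high enough order, all identities therefore hold up to $O(h^M)$, with $M$ as large as we like. These errors are local, because only derivatives enter. All coefficients are smooth in $1/\omega\in[0,1]$, so the constants are uniform in $n$.

We first show that the blockade is at least as stable as claimed.

\begin{proof}[Proof of Theorem 1(a) and of the upper bounds in Theorem 2]
Let $\eps<1$ and fix $R'>R$. Define the positive measure $m(I)=\sum_s\int_{\nu_s\in I}\tr(P_sQ)$, and note that $1/R\leq\nu_{-s}/\nu_s\leq R$. For $n\leq c\Omega$, on any fixed annulus,
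\[
e_s^2=(\nu_s/n)\big(1+O(\sqrt c)\big),\qquad r\partial_re_s=e_s\big(1+O(\sqrt c)\big).
\]
Let $\Phi(e)$ vanish for $e^2\leq1-\delta$, equal $1$ for $e^2\geq3$, and have a positive derivative with respect to $e^2$ in between. On a sufficiently wide annulus, $A=\Phi_+(\sH)+\Phi_-(\sH)$ equals $0$ near the inner edge and $1$ near the outer edge. Continue it by these constants. Then
\[
GA=-\sum_s\Phi'(e_s)\,(r\partial_re_s)\,P_s+O(h).
\]
For small $\delta$ and $c$, the $O(h)$ term vanishes unless both $\nu_\pm$ lie in $[n/R',4Rn]$. The main term is nonpositive, and its $P_s$ component is bounded away from zero for $\nu_s\in[n,2n]$. So $\av{GA}=0$ gives
\begin{equation}
m([n,2n])\leq\frac Cn\,m([n/R',4Rn]),\qquad\Omega^\gamma\leq n\leq c\Omega.\label{eq:shell}
\end{equation}

At the macroscopic scale take $A=(b\chi)^{(+)}+(-e_-\chi)^{(-)}$, with a constant $b$. The cutoff $\chi$ equals $1$ for $c_1\leq r^2\leq r_{\max}^2$ and vanishes for $r^2\leq c_1/4$, where $c_1>0$ is arbitrary. Since $e_-<0$ for $z\ne0$, Eqs.~(\ref{eq:flow}), (\ref{eq:drift}) and (\ref{eq:rate}) give the following where $\chi=1$. The $P_-$ element of $GA$ is at most $-c$ and the off-diagonal elements are $O(h)$. The $P_+$ element is $h[-b/8r^2+O(1)]+O(h^2)$, with $O(1)$ independent of $b$. For large $b$ we thus have $GA\leq-h$ there. Elsewhere $GA$ is bounded, so
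\begin{equation}
T(c_1\Omega)\leq C\Omega\,\big[T(c_1\Omega/4)-T(c_1\Omega)\big]+e^{-c\Omega}.\label{eq:macro}
\end{equation}

Fix an integer $L\geq2$. Apply Eq.~(\ref{eq:shell}) $L$ times, with $\gamma/2$ in place of $\gamma$. Since $(1-\eps)^2\leq\nu_s/|\alpha|^2\leq(1+\eps)^2$, the weight of $n\leq|\alpha|^2\leq2n$ is at most $Cn^{-L}T(n/R'^{\,L+1})$. Summing over dyadic annuli and using Eq.~(\ref{eq:macro}), we obtain for some $c_L>0$
\[
T(n)\leq Cn^{1-L}\,T(n/R'^{\,L+1})+e^{-c\Omega},\qquad\Omega^\gamma\leq n\leq c_L\Omega.
\]
Iteration down to the scale $\Omega^\gamma$ gives
\[
\ln T(n)\leq-\frac{L-1}{L+1}\,\frac{\ln^2n-\gamma^2\ln^2\Omega}{2\ln R'}+O(\ln\Omega).
\]
As $L$, $\gamma$ and $R'$ are arbitrary and $\mathcal F\leq T(c\Omega)$, both upper bounds follow. Theorem 1(a) follows from $\av N+1=\int_0^\infty T(n)\,dn$.
\end{proof}

The next two proofs work at the macroscopic scale, $h=1/\Omega$. Let $\mu$ be a weak limit of $Q$ along a subsequence. Multiplying $\av{GA}=0$ by $h$ shows that $\mu$ commutes with $\sH_0$, so $\mu=\mu_+P_++\mu_-P_-$ on $z\neq0$. By Eq.~(\ref{eq:drift}), $\mathrm{div}(v_s\mu_s)=0$ there. The support of $\mu_s$ in the punctured plane is therefore a bounded union of orbits. This has two consequences.

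(i) $\mu_s$ vanishes where $e_s\leq0$. Indeed, by Eq.~(\ref{eq:flow}) the backward orbit of such a point has $e_s\to-\infty$ and is unbounded.

(ii) $\mu_s$ vanishes in a punctured neighborhood of a stable equilibrium. To see this, test with a monotone function of a local Lyapunov function.

\begin{proof}[Proof of Theorem 1(b)]
We claim that every forward orbit of $v_s$ that does not reach the origin converges to $z_s$. It is bounded, because $\dot r\leq\eps-r$. Near the origin $\mathrm{Im}\,\dot z\leq-(\eps-1)/2$, so $\int_{t-1}^tr^2dt'\geq c$. By Eq.~(\ref{eq:flow}), $e_s$ is eventually bounded below by a positive constant, and the orbit stays away from the origin. There is no periodic orbit, since $\mathrm{div}\,v_s=-2$ and the bounded field $v_s$ has no flux through the origin. The Poincar\'e--Bendixson theorem proves the claim.

An orbit with $e_s>0$ keeps $e_s>0$ and never reaches the origin. By (i) and (ii), $\mu_s=p_s\delta_{z_s}$. To exclude weight at the origin, take $A=\chi\,\mathrm{Im}\,z$ with a small cutoff $\chi$ equal to $1$ near $0$. Then $GA(0)=-(\sigma+\sigma^\dagger+\eps)$ is negative definite, so $\mu(\{0\})=0$.

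At $z_-$ we have $e_-=\Delta r_-^2/2$, hence $e_+>0$. So $z_-$ lies in the basin of $z_+$ under $v_+$. The basin of an asymptotically stable equilibrium carries a smooth, proper, strict Lyapunov function \cite{Wilson}. Let $f$ be a nonincreasing function of it, compactly supported in the basin and equal to $1$ near both $z_\pm$. Then
\[
Gf^{(+)}=(v_+\cdot\nabla f)P_++hE+O(h^2),\qquad v_+\cdot\nabla f\geq0,
\]
with $E$ continuous. Dividing $\av{Gf^{(+)}}=0$ by $h$ gives $\int\tr(E\mu)\leq0$. By Eq.~(\ref{eq:rate}), this reads $-p_+/8r_+^2+p_-/8r_-^2\leq0$. If the orbit of $v_-$ from $z_+$ misses the origin, the same argument with the signs exchanged gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Take a weak limit $\mu^\tau d\tau$ of $Q_{\Omega\tau}d\tau$. The time derivative carries a factor $h$, so (i) and (ii) hold for almost every $\tau$. By (i), $\mu_-^\tau=0$. Near the origin $e_+$ is a strict Lyapunov function of $v_+$, so $\mu_+^\tau$ also vanishes in a punctured neighborhood of $0$. Let $p(\tau)=\mu_+^\tau(\{z_+\})$.

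Choose $0\leq f_1\leq1_U\leq f_2\leq1$ as follows. The function $f_1$ equals $1$ near $z_+$, is supported in the neighborhood of (ii), and obeys $v_+\cdot\nabla f_1\geq0$. The function $f_2$ rises from $0$ to $1$ as a function of $e_+$ close to the origin and equals $1$ further out, so that $v_+\cdot\nabla f_2\leq0$. Integrate $d\av{f_j^{(+)}}/d\tau=h^{-1}\av{Gf_j^{(+)}}$. Drop the leading term by its sign, and evaluate the next one with Eq.~(\ref{eq:rate}). With $I(\tau)=1-\int_0^\tau p(\tau')\,d\tau'/8r_+^2$, this gives
\[
I(\tau)-o(1)\leq\av{f_1^{(+)}}\leq S(\Omega\tau)+O(h)\leq\av{f_2^{(+)}}+O(h)\leq I(\tau)+o(1).
\]
Since $\av{f_1^{(+)}}$ converges weakly to $p$, we get $p=I$. Hence $I(\tau)=e^{-\tau/8r_+^2}$, for every subsequence.
\end{proof}

It remains to show that the cascade really takes place, so let $\eps<1$ from now on. Its first steps involve few photons and lie outside the semiclassical expansion. For them a bound with a rough constant suffices.

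\begin{lemma}
There is a constant $C_*$ such that $\ln T(\Omega^\beta)\geq-C_*\beta^2\ln^2\Omega-O(\ln\Omega)$ for each $0<\beta\leq1/14$.
\end{lemma}

\begin{proof}
Write $H=g\sD-\Delta(N+\sigma^\dagger\sigma)$ with $\sD=a^\dagger\sigma+\sigma^\dagger a+\frac\eps2(a+a^\dagger)$. We use the exact solution of Ref.~\cite{AGC}; see also Ref.~\cite{Curtis}. The operator $\sD$ has an orthonormal eigenbasis $\psi_k$, $k\in\mathbb Z$, with eigenvalues $\lambda_k=\mathrm{sgn}(k)\sqrt{|k|}\,(1-\eps^2)^{3/4}$. Each $\psi_k$ is built from the number states $|k|$ and $|k|-1$ by a fixed squeezing and a displacement $O(\sqrt{|k|})$. Hence $\|(N+1)^q\psi_k\|\leq C_q\bar k^q$, where $\bar k=1+|k|$. Moreover $(a^\dagger\sigma+\sigma^\dagger a)^2=N+\sigma^\dagger\sigma$, and the drive term has relative bound $\eps<1$. So $\|(1+\sD^2)^{1/2}\psi\|$ and $\|(N+1)^{1/2}\psi\|$ are equivalent norms.

\emph{Upward matrix elements.} We claim that for every large $|j|$ there is a $k$ with
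\begin{equation}
\tfrac12(1+R)|j|\leq|k|\leq2R|j|,\qquad|\langle\psi_k|a|\psi_j\rangle|\geq c/|j|.\label{eq:up}
\end{equation}
From $[\sD,a]=-\sigma-\eps/2$ and $[\sD,\sigma]=a\sigma_z$ we get $(\sD-\lambda_j)^2a\psi_j=-\xi$, with $\xi=\sigma_za\psi_j$. Consider the Husimi function of $\psi_j$ at the scale $n=\lambda_j^2\to\infty$, with $s=\mathrm{sgn}\,j$ and with $\Delta=0$ in $\sH$. All its moments are bounded. By the eigenvalue equation, any weak limit lives on the ladder $s$ and on the ellipse $e_s=s$. It is invariant under the orbital motion, so it charges every arc.

Since $\sigma_z$ exchanges $P_\pm$, the moments $\langle\xi|(\sD/\lambda_j)^q|\xi\rangle/n$ converge to those of $e_{-s}/e_s$ under this measure weighted with $r^2$. That distribution has support $[-\sqrt R,-1/\sqrt R]$, and convergence of the moments implies weak convergence. The $O(|j|)$ levels in the range (\ref{eq:up}) thus carry a squared norm of at least $cn$ in $\xi$. One of them has $|\langle\psi_k|\xi\rangle|\geq c$, which proves the claim.

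From any level, a chain of nonzero matrix elements of $a$ leads to arbitrarily large $|k|$. Otherwise a finite-dimensional space would be invariant under $\sD$ and $a$, and hence under $\sigma$. It would contain a common eigenvector $\phi$ of $a$ and $\sigma$, which is a coherent state with the atom in its ground state. But the vectors $\sD^q\phi$ have the leading terms $(\eps a^\dagger/2)^q\phi$ and are linearly independent.

\emph{Selecting a level.} Put $B_k=H-g\lambda_k-i(N+1)$, which is invertible. Stationarity gives
\[
B_k\rho B_k^\dagger=(B_k+i)\rho(B_k+i)^\dagger+\rho+2a\rho a^\dagger .
\]
So $\rho\geq|y\rangle\langle y|$ implies $\rho\geq|u\rangle\langle u|$ whenever $B_ku=y'$ with $y'=y$ or $y'=ay$. The imaginary part of $\langle u|B_ku\rangle$ gives $\|(N+1)^{1/2}u\|\leq\|y\|$. Hence $\|(1+\sD^2)^{-1/2}g(\sD-\lambda_k)u\|\leq C\|y\|$. Let $u^\perp$ be the part of $u$ orthogonal to $\psi_k$. Then
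\begin{equation}
\|u^\perp\|\leq C\bar k\,\|y\|/g,\qquad\|u\|\geq|\langle\psi_k|y'\rangle|/C\bar k.\label{eq:filter}
\end{equation}
The first bound uses $(1+\lambda_j^2)^{1/2}\leq C\bar k|\lambda_j-\lambda_k|$ for $j\neq k$. The second follows by projecting $B_ku=y'$ on $\psi_k$.

\emph{The chain.} By Theorem 1(a), some level with $|j|\leq\Omega^{o(1)}$ has population $\rho_{jj}\geq\Omega^{-o(1)}$. The vector $y=\rho\psi_j/\sqrt{\rho_{jj}}$ obeys $|y\rangle\langle y|\leq\rho$. By Eq.~(\ref{eq:filter}), $B_j^{-1}y$ has norm at least $\Omega^{-o(1)}$ and is parallel to $\psi_j$ up to a relative error $g^{-1/2}$.

Now apply $B_k^{-1}a$ repeatedly, along the levels found above. While $\bar k\leq\Omega^{1/13}$, Eqs.~(\ref{eq:up}) and (\ref{eq:filter}) show that each step multiplies the norm by at least $c/\bar k^2$. The new relative error is at most $C\bar k^3/g\leq g^{-1/2}$, so errors do not accumulate. After $O(\beta\ln\Omega)$ steps we reach $|k|\geq C\Omega^\beta$, where the Husimi function of $\psi_k$ is concentrated in $|\alpha|^2\geq\Omega^\beta$. The final vector $u$ then gives $T(\Omega^\beta)\geq\|u\|^2/2$, which is the claim.
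\end{proof}

For the later steps we need the exact cost. We adapt the positive-commutator method for the propagation of singularities \cite{Zworski}. Fix an annulus with inner radius $r_0$. For a real cutoff $w$ supported in it, put
\[
X_s(w)=\big\|\Op(w^{(s)})\rho^{1/2}\big\|^2,
\]
with the Hilbert--Schmidt norm. We write $w\prec\tilde w$ if $\tilde w\neq0$ on the support of $w$. We write $x\lesssim y$ if, for every $M$,
\[
x\leq C_M\big[y+n^{-M}T(nr_0^2/2)+e^{-cn}\big].
\]

Smooth symbols supported in the annulus obey $\Op(A)\Op(B)=\Op(A\star B)+O(h^M)$ in norm \cite{Zworski}. Up to $O(e^{-cn})$, these operators live on $N\geq nr_0^2/2$, and this event has probability at most $2T(nr_0^2/2)$. So remainders are $\lesssim0$. If the sets $\{w_i\neq0\}$ cover the support of $B$, we can solve $B\star\Pi_s=\sum_iB_i\star w_i^{(s)}$ order by order. This gives
\begin{equation}
\big\|\Op(B\star\Pi_s)\rho^{1/2}\big\|^2\lesssim\sum_iX_s(w_i).\label{eq:ell}
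\end{equation}
In particular, the weight of a compact set covered in this way is $\lesssim\sum_{i,s}X_s(w_i)$. Conversely, $X_s(w)$ is $\lesssim$ the weight of the support of $w$.

\begin{lemma}
(a) If $w\prec\tilde w$, then $X_{-s}(w)\lesssim n\omega X_s(\tilde w)$.

(b) If $w$ and $\tilde w$ are also functions of $e_s$, the factor $\omega$ can be dropped.

(c) Suppose an orbit of $v_s/\omega$ leads from $z$ to $z'$ inside the annulus in bounded time, and $w_0(z')\neq0$. Then $X_s(w)\lesssim X_s(w_0)$ for some $w$ with $w(z)\neq0$.
\end{lemma}

\begin{proof}
Let $B=w^{(s)}$, except in case (b), where $w=\Phi(e_s)$ and we take $B=\Phi_s(\sH)$. Put $W=\Op(B)$, $X=X_s$ and $Y=hX_{-s}$. Stationarity of $\tr(\rho W^2)$ reads
\begin{equation}
\mathrm{Re}\,\tr\big[\rho W\Op(GB)\big]+\big\|[a,W]\rho^{1/2}\big\|^2=0.\label{eq:carre}
\end{equation}
Here $[a,W]=\sqrt h\,\Op(\bar\partial B)$. The symbol $\bar\partial B\star\Pi_{-s}=-B\star\bar\partial\Pi_{-s}$ has the leading term $wP_s\bar\partial P_s$, and $(P_s\bar\partial P_s)^\dagger P_s\bar\partial P_s=P_{-s}/16r^2$. A bounded symbol on the left therefore turns it into $w^{(-s)}$, up to a term $O(h)\star\Pi_{-s}$. With Eq.~(\ref{eq:ell}), for any $\tilde w\succ w$,
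\begin{equation}
Y(w)\lesssim\big\|[a,W]\rho^{1/2}\big\|^2+hX(\tilde w)+h^2Y(\tilde w).\label{eq:Y}
\end{equation}

Split $GB=GB\star\Pi_s+GB\star\Pi_{-s}$. The second part is $O(h)$ with no factor $\omega$, because $\Pi_{-s}$ annihilates the Hamiltonian term and $\partial_rP_s=0$. It contributes $\lesssim\sqrt{hX(\tilde w)Y(\tilde w)}$ to Eq.~(\ref{eq:carre}). The first part is $O(\omega)$ in general. It is $O(1)$ in case (b), where $B$ commutes with $\sH$. Hence $Y(w)\lesssim\omega X(\tilde w)+hY(\tilde w)$, without the $\omega$ in case (b). Iterating over nested cutoffs removes the last term and proves (a) and (b).

For (c) it suffices to treat short orbit segments and chain them. Use coordinates $(t,x)$ in which $v_s/\omega=\partial_t$, and take $w=\chi(x)\vartheta(t)$. Let $\vartheta$ rise from zero with $\vartheta'\geq\vartheta\geq0$ until the segment has entered $\{w_0\neq0\}$, and let it fall to zero there. Then
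\[
2w\,v_s\cdot\nabla w\geq\omega(w^2-Cw_1^2)\quad\text{for some }w_1\prec w_0 .
\]
Next, $GB\star\Pi_s=(v_s\cdot\nabla w)^{(s)}+O(\omega h)$. Also, for $f\geq0$ the operator $\Op(f^{(s)})$ is nonnegative up to a remainder, being $\Op(f)$ sandwiched between cutoff versions of $\Op(\Pi_s)$. Equations (\ref{eq:ell})--(\ref{eq:Y}) now give
\[
\omega X(w)+Y(w)\lesssim\omega X(w_0)+\omega hX(\tilde w)+\sqrt{hX(\tilde w)Y(\tilde w)}+h^2Y(\tilde w).
\]
So $Z=X+Y/\omega$ obeys $Z(w)\lesssim X(w_0)+\sqrt h\,Z(\tilde w)$. Iterate over a nested sequence of cutoffs of the same form.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem 2]
Fix $L$ so large that $\Lambda=R^L/2\geq4R$. As $\omega\to\infty$, the orbits of $v_s/\omega$ tend to the ellipses $\nu_s=\mathrm{const}$. Start from any point with $1\leq r^2\leq\Lambda$, on either ladder, and follow its ellipse to the far apex. Then, $L$ times in succession, switch the ladder and follow the new ellipse to its far apex. This path stays in $r^2\geq1/R$ and ends at $r^2\geq R^L=2\Lambda$. We may thus take $r_0^2=1/2R$.

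Read the path backwards. A cutoff near the last apex has $X\lesssim T(\Lambda n)$. For large $\omega$, every orbit in a thin energy shell around the last ellipse passes close to that apex. By Lemma 3(c) and Eq.~(\ref{eq:ell}), the shell obeys the same bound. By Lemma 3(b), a cutoff near the preceding apex, on the other ladder, has $X\lesssim nT(\Lambda n)$. Repeat this $L$ times and cover the starting region by finitely many cutoffs. For some $c_L>0$ and every $M$ we obtain
\begin{equation}
T(n)\leq C_M\big[n^LT(\Lambda n)+n^{-M}T(n/\Lambda)+e^{-cn}\big],\qquad\Omega^\gamma\leq n\leq c_L\Omega.\label{eq:rec}
\end{equation}

Put $t_k=T(\Lambda^k)$ and take $\gamma\leq1/28$. By Lemma 2, $\ln t_k\geq-4C_*\gamma^2\ln^2\Omega-O(\ln\Omega)$ throughout $\Omega^\gamma\leq\Lambda^k\leq\Omega^{2\gamma}$. This range contains of order $\ln\Omega$ values of $k$. For a large enough fixed $K>L$, one of them must therefore satisfy
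\begin{equation}
t_{k-1}\leq\Omega^Kt_k.\label{eq:doub}
\end{equation}
Choose $M>(K+1)/\gamma$. The last two terms of Eq.~(\ref{eq:rec}) can then be absorbed on the left, because $t_k\geq e^{-C\ln^2\Omega}$. This leaves $t_{k+1}\geq c\Lambda^{-kL}t_k$, which implies Eq.~(\ref{eq:doub}) for $k+1$. By induction, for $\Omega^{2\gamma}\leq n\leq c_L\Omega$,
\begin{equation}
\ln T(n)\geq-\frac{L\ln^2n}{2\ln\Lambda}-4C_*\gamma^2\ln^2\Omega-O(\ln\Omega).\label{eq:low}
\end{equation}
Since $L/\ln\Lambda\to1/\ln R$ and $\gamma$ is arbitrary, this proves part (a).

For part (b) we work at the macroscopic scale. We claim that from every $z\neq0$, finitely many arcs of $v_\pm$ lead into the interior of $U$ without meeting the origin. First allow any $s\in[0,1]$ in Eq.~(\ref{eq:flow}). The field $v_0$ is linear and attracts everything to $z_0\neq0$. Only one of its orbits passes through the origin. A short arc of $v_+$, started where $\dot r\neq0$, leaves that orbit.

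For $\eps>\eps_0$, Eq.~(\ref{eq:rs}) gives a continuous family of exponentially stable equilibria $z_s$, $0\leq s\leq1$. Raising $s$ in finitely many small steps therefore leads from $z_0$ to $z_+$. Finally, $v_s=\frac{1+s}2v_++\frac{1-s}2v_-$. By the Lie--Trotter formula, the whole path is a uniform limit of paths that alternate between $v_+$ and $v_-$. This proves the claim.

Let $n_1$ be the largest power of $\Lambda$ not exceeding $c_L\Omega$. Apply Lemma 3(a) and 3(c) along these paths, and cover the annulus $c_L/\Lambda\leq r^2\leq r_{\max}^2$ by finitely many cutoffs. This gives constants $J$ and $c_2>0$, independent of $M$, such that
\[
T(n_1)\leq C_M\big[\Omega^J\mathcal F+\Omega^{-M}T(c_2\Omega)+e^{-c\Omega}\big].
\]
By Eq.~(\ref{eq:doub}), $T(c_2\Omega)/T(n_1)$ is at most a fixed power of $\Omega$. For large $M$ we conclude that $\mathcal F\geq c\,\Omega^{-J}T(n_1)$, and Eq.~(\ref{eq:low}) completes the proof.
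\end{proof}

The theorems translate directly into the quantities used in finite-size scaling. There the output is described as a telegraph signal, with $\mathcal F=\tau_{\rm bright}/(\tau_{\rm bright}+\tau_{\rm dim})$ \cite{Vukics}. We take this relation as the definition of $\tau_{\rm dim}$; we have not proved a separate first-passage law for the dim state. With $n_+=(g/2\kappa)^2r_+^2$, Theorems 2 and 3 give throughout the bistable domain
\begin{equation}
\kappa\tau_{\rm bright}\simeq8n_+,\qquad
\ln(\kappa\tau_{\rm dim})\simeq\frac{\ln^2(g/\kappa)}{\ln\dfrac{g+2\eta}{g-2\eta}}.
\end{equation}
The first relation establishes the estimate of Ref.~\cite{Vukics}, including its prefactor and the exponential decay law. The second shows that the two dwell times scale differently. No fixed value of $\eta/g$ other than $1/2$ can keep a finite weight in both the dim and the bright state. The two laws separate only logarithmically in the exponent, which is consistent with the slow drift of the weights seen at $g/\kappa$ of order $100$.

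In summary, we have proved that the photon-blockade breakdown in the detuned JC model is a first-order transition in the strong-coupling limit. We have found its position, the jump of the photon number, the decay law of the bright state and the leading asymptotics of its weight. The transition sits at the edge of the bistable domain, because one ladder switch destroys the bright state while a number of switches growing as $\ln(g/\kappa)$ is needed to create it.

Our results concern a two-level atom without decay or dephasing. They do not explain the larger exponent measured with a multilevel transmon \cite{Sett}, and they leave open the width of the transition region at finite $g/\kappa$. The matrix equation (\ref{eq:G}) has direct analogues for several atoms and for more atomic levels. It therefore offers a way to calculate the growth of the dwell time with atom number reported in Ref.~\cite{Fink}.

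\end{document}
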